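\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\renewcommand\Pr{\mathop{\mathbf{Pr}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\Var}{\mathop{\mathbf{Var}}}
\newcommand{\cons}{\mathrm{cons}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Single Potential for Quasi-majority Functional Voting\\ on Expander Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every vertex of a graph has one of two opinions and revises it in each round by a common randomized local rule.
Shimizu and Shiraga introduced a class of such rules, \emph{quasi-majority functional voting}, which includes best-of-two and best-of-three.
They proved that on expander graphs it reaches consensus in $O(\log n)$ rounds with high probability, if either the initial bias is large or the expansion is strong and the degrees are balanced.
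Their proof passes through four phases and imports a hitting-time lemma to break symmetry.

We give a short proof of the whole theorem with one potential function, the truncated reciprocal of the bias.
Neither the phases nor the hitting-time lemma is needed.
The proof also removes one of the two degree assumptions from the worst-case bound.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a connected undirected graph on $n\geq 3$ vertices, each of which has opinion $0$ or $1$.
In a \emph{synchronous voting process}, all vertices look at their neighbors and choose new opinions at the same time, round after round.
A \emph{configuration} is described by the set $A\subseteq V$ of vertices with opinion $0$.
The \emph{consensus time} $T_{\cons}(A)$ is the first round in which the process started from $A$ is at $\emptyset$ or $V$.
This paper gives a simpler proof of the logarithmic bound on $T_{\cons}$ due to Shimizu and Shiraga~\cite{SS20}.

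\subsection{Previous works}
In \emph{best-of-two}, a vertex switches if two randomly sampled neighbors both disagree with it.
In \emph{best-of-three}, it follows the majority of three samples.
Doerr, Goldberg, Minder, Sauerwald, and Scheideler~\cite{DGMSS11} proved that best-of-two on the complete graph takes $O(\log n)$ rounds w.h.p.\footnote{That is, with probability at least $1-n^{-\Omega(1)}$ for large $n$. Logarithms are natural.}\ from every configuration.
For best-of-three, see Ghaffari and Lengler~\cite{GL18}.

\paragraph*{Expander graphs.}
Let $P$ be the transition matrix of the simple random walk on $G$, with eigenvalues $1=\lambda_1\geq\dots\geq\lambda_n$.
We call $G$ a \emph{$\lambda$-expander} if $|\lambda_i|\leq\lambda$ for all $i\geq2$.
Cooper, Els\"asser, and Radzik~\cite{CER14} analyzed best-of-two on regular expanders with initial bias $\Omega(\lambda)$.
Cooper, Els\"asser, Radzik, Rivera, and Shiraga~\cite{CERRS15} lowered this to roughly $\Omega(\lambda^2)$ and allowed irregular graphs.
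Shimizu and Shiraga~\cite{SS20} then treated a whole class of rules and, under stronger expansion, arbitrary initial configurations.

\subsection{The model}
The following two definitions are from~\cite{SS20}.

\begin{definition}[Functional voting]
Let $f:\mathbb{R}\to\mathbb{R}$ map $[0,1]$ onto itself, with $f(0)=0$.
In a round of \emph{functional voting with respect to $f$}, each vertex $v$ independently changes its opinion with probability $f(r_v)$, where $r_v$ is the fraction of its neighbors that disagree with it.
The \emph{updating function} is $H_f(z)=z\bigl(1-f(1-z)\bigr)+(1-z)f(z)$.
\end{definition}

The configurations $\emptyset$ and $V$ are absorbing.
The rule treats the two opinions alike, and $H_f(1-z)=1-H_f(z)$.

\begin{definition}[Quasi-majority]\label{def:qm}
The function $f$, and the process it defines, are \emph{quasi-majority} if
\begin{enumerate}[label=(\arabic*),nosep]
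\item $f$ is $C^2$,
\item $0<f(1/2)<1$,
\item $H_f(z)<z$ for $0<z<1/2$,
\item $H_f'(1/2)>1$,
\item $H_f'(0)<1$.
\end{enumerate}
\end{definition}

Examples are best-of-two, with $f(z)=z^2$, and best-of-three, with $f(z)=3z^2-2z^3$.

\subsection{Our result}
Let $\pi(v)=\deg(v)/(2|E|)$ be the \emph{degree distribution}, and let $\|\pi\|_p$ be its $\ell^p$ norm.
The \emph{bias} of $A$ is $\delta(A)=\pi(A)-\pi(V\setminus A)$.
The theorem we reprove is the following.

\begin{theorem}[Main theorem; Theorem 1.3 of \cite{SS20}]\label{thm:main}
Run a quasi-majority functional voting with respect to $f$ on an $n$-vertex $\lambda$-expander.
\begin{enumerate}[label=(\roman*)]
\item Fix any constant $C_1>0$ and any function $\varepsilon(n)\to0$.
If $\lambda\leq C_1n^{-1/4}$, $\|\pi\|_2\leq C_1/\sqrt n$ and $\|\pi\|_3\leq\varepsilon(n)/\sqrt n$, then $T_{\cons}(A)=O(\log n)$ w.h.p.\ for every $A\subseteq V$.
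\item For a constant $C_2>0$ depending only on $f$, the following holds.
If $\lambda\leq C_2$, $\|\pi\|_2\leq C_2/\sqrt{\log n}$ and $|\delta(A)|\geq C_2\max\{\lambda^2,\|\pi\|_2\sqrt{\log n}\}$, then $T_{\cons}(A)=O(\log n)$ w.h.p.
\end{enumerate}
\end{theorem}

Our argument gives it in a slightly stronger form.

\begin{theorem}[Tail bounds]\label{thm:tail}
For the same process, the following holds for all integers $t\geq0$.
\begin{enumerate}[label=(\roman*)]
\item For every $L\geq1$ there are $\eta,\kappa>0$, depending only on $f$ and $L$, such that if $\lambda^2\leq L\|\pi\|_2$ and $\|\pi\|_\infty\leq\eta\|\pi\|_2$, then every $A\subseteq V$ satisfies
\[
\Pr[T_{\cons}(A)>t]\leq n^3e^{-\kappa t}.
\]
\item There are $C,\kappa>0$, depending only on $f$, such that if $|\delta(A)|\geq C\max\{\lambda^2,\|\pi\|_2\sqrt{\log n}\}$, then
\[
\Pr[T_{\cons}(A)>t]\leq n^3e^{-\kappa t}+tn^{-2}.
\]
\end{enumerate}
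\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:tail}]
Every graph has $\|\pi\|_2\geq1/\sqrt n$.
So the assumptions of Theorem~\ref{thm:main}(i) give $\lambda^2\leq C_1^2\|\pi\|_2$ and $\|\pi\|_\infty\leq\|\pi\|_3\leq\varepsilon(n)\|\pi\|_2$, and Theorem~\ref{thm:tail}(i) applies for large $n$ with $L=\max\{1,C_1^2\}$.
For (ii), take $C_2=C$.
In both cases the tail bound is $O(1/n)$ at $t=\lceil4\kappa^{-1}\log n\rceil$.
\end{proof}

Thus the assumption $\|\pi\|_2\leq C_1/\sqrt n$ in (i) is unnecessary.
In (ii) no separate upper bounds on $\lambda$ and $\|\pi\|_2$ are needed, because the bias assumption and $|\delta(A)|\leq1$ already make both small.

\subsection{Related work}
Potential functions have a long history in asynchronous consensus.
The closest precedent for ours is due to Angluin, Aspnes, and Eisenstat~\cite{AAE08}.
For a three-state population protocol, they use the reciprocal of a regularized squared bias in the central region, and other potentials near the corners of the state space.
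Schoenebeck and Yu~\cite{SY18} construct potentials systematically for asynchronous majority-like rules on complete and dense random graphs.
Turning a contraction in expectation into a hitting-time bound is the standard method of multiplicative drift~\cite{DJW12}.

Later work on synchronous rules includes nearly tight bounds for many opinions~\cite{SS25} and limit laws for the consensus time~\cite{BP26}.
Both concern the complete graph.
We know of no earlier proof of Theorem~\ref{thm:main} other than that of~\cite{SS20}.

\section{Preliminary and technical result}
\subsection{Formal definition}
Let $A_0,A_1,\dots$ be the successive configurations and let $\delta_t=\delta(A_t)$.
When discussing one round, we fix the current configuration $A$, denote the next one by $A'$, and write
\[
\delta=\delta(A),\qquad \delta'=\delta(A'),\qquad \mu=\E[\delta'],\qquad \sigma=\|\pi\|_2 .
\]
Let $x_v=1$ for $v\in A$ and $x_v=-1$ otherwise, and define $X_v$ from $A'$ in the same way.
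The $X_v$ are independent and $\delta'=\sum_v\pi(v)X_v$.

Let $y=Px$, so that $y_v\in[-1,1]$ is the average of $x$ over the neighbors of $v$.
The matrix $P$ fixes constant vectors and is self-adjoint for the inner product $\langle u,w\rangle_\pi=\sum_v\pi(v)u_vw_v$, whose norm we denote by $\|\cdot\|_\pi$.
Since $x-\delta$ is orthogonal to the constants and $y-\delta=P(x-\delta)$, we have
\begin{equation}\label{eq:spectral}
\langle 1,y-\delta\rangle_\pi=0,\qquad
\|x-\delta\|_\pi^2=1-\delta^2,\qquad
\|y-\delta\|_\pi^2\leq\lambda^2(1-\delta^2).
\end{equation}
Expansion is used only through \eqref{eq:spectral}.

\subsection{Technical background}
The proof in~\cite{SS20} follows the bias through four phases: it escapes from the neighborhood of $0$, grows geometrically, crosses a middle range, and is absorbed at $\pm1$.
Each phase has its own estimate.
The first relies on a hitting-time lemma of Clementi et al.~\cite[Lemma 4.5]{CGGNPS18}, a variant of a claim in~\cite{DGMSS11}.
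The proof of that lemma studies an auxiliary chain observed at random times and then bounds the gaps between those times.

We keep three ideas from the earlier work.
The first is to estimate the moments of $\delta'$ by Taylor's theorem and \eqref{eq:spectral}, as in~\cite[Section 3]{SS20}, which builds on~\cite{CERRS15,CRRS17}.
The second is to use normal approximation near $\delta=0$~\cite{DGMSS11,SS20}.
The third is to finish with Markov's inequality~\cite{CRRS17,SS20}.
We prove every estimate we need, apart from the Hoeffding and Berry--Esseen inequalities stated in Appendix~\ref{app:tools}.

\subsection{Our technical contribution}
From now on, $f$ is quasi-majority and $G$ is a $\lambda$-expander.
Our starting point is that the drift is bounded below, and the variance above, by functions of the same logistic shape.

\begin{lemma}[Expectation]\label{lem:mean}
There are constants $c\in(0,1]$ and $C_0\geq16/c$, depending only on $f$, such that $\delta\geq C_0\lambda^2$ implies $\mu\geq\delta+c\,\delta(1-\delta)$.
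\end{lemma}

\begin{lemma}[Variance]\label{lem:var}
There are constants $\beta\in(0,1/2]$ and $K\geq1$, depending only on $f$, such that
\begin{enumerate}[label=(\alph*),nosep]
\item $\Var[\delta']\leq3\sigma\mu(1-\mu)$ if $\mu\geq\sigma$,
\item $\Var[\delta']\geq2\beta\sigma^2-2K\sigma\sqrt{\|\pi\|_\infty(\delta^2+\lambda^2)}$ for every $A$.
\end{enumerate}
\end{lemma}

Under logistic growth, the ratio $(1-\delta)/\delta$ decays geometrically on all of $(0,1]$.
We therefore take this ratio as the potential, and cut it off at a level $s$:
\begin{equation}\label{eq:psi}
\psi(z)=\frac{1}{\max\{|z|,s\}}-1,
\qquad\text{where}\quad C_0\max\{\lambda^2,\sigma\}\leq s\leq\frac12 .
\end{equation}

\begin{lemma}[Key lemma]\label{lem:key}
Let $s$ and $\psi$ be as in \eqref{eq:psi}.
If $|\delta|\geq s$, then $\E[\psi(\delta')]\leq(1-c/4)\,\psi(\delta)$.
\end{lemma}

The proof bounds $\psi$ by a parabola, so it needs only the mean and the variance of $\delta'$.

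\subsection{Proof sketch of Theorem~\ref{thm:tail}}
For (i), we take $s=\Theta(\sigma)$.
When $|\delta|<s$, the potential is at its maximum and cannot increase, while a fluctuation of constant probability halves it.
Hence it contracts in expectation from \emph{every} configuration, and returns to the balanced region need not be counted.
For (ii), we take $s$ so large that w.h.p.\ the bias never falls below $s$ in the first $O(\log n)$ rounds.

\section{Estimation of $\E[\delta']$ and $\Var[\delta']$}
Define an odd function $a$ and an even function $b$ by
\[
a(z)=f\Bigl(\frac{1+z}2\Bigr)-f\Bigl(\frac{1-z}2\Bigr),\qquad
b(z)=1-f\Bigl(\frac{1+z}2\Bigr)-f\Bigl(\frac{1-z}2\Bigr).
\]
Let $K\geq1$ bound $|a'|,|a''|,|b'|,|b''|$ on $[-1,1]$.
Vertex $v$ switches with probability $f\bigl((1-x_vy_v)/2\bigr)$, so
\begin{equation}\label{eq:mv}
m_v:=\E[X_v]=a(y_v)+x_vb(y_v).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
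Let $h(z)=a(z)+zb(z)=2H_f\bigl(\frac{1+z}2\bigr)-1$, so that $h(0)=0$ and $h(1)=1$.
By Definition~\ref{def:qm}(3) and the symmetry of $H_f$, the continuous function $\frac{h(z)-z}{z(1-z)}$ is positive on $(0,1)$.
Its limits at $0$ and $1$ are $H_f'(1/2)-1$ and $1-H_f'(0)$, which are positive by conditions (4) and (5).
By compactness there is $c\in(0,1]$ with
\begin{equation}\label{eq:logistic}
h(z)\geq z+2c\,z(1-z)\qquad(0\leq z\leq1).
\end{equation}
Set $C_0=(4K/c)^2\geq16/c$ and suppose $\delta\geq C_0\lambda^2$.
Taylor's theorem applied to \eqref{eq:mv} gives
\[
m_v\geq a(\delta)+x_vb(\delta)+\bigl(a'(\delta)+x_vb'(\delta)\bigr)(y_v-\delta)-K(y_v-\delta)^2 .
\]
Since $b$ is even, $b'(0)=0$ and so $|b'(\delta)|\leq K\delta$.
Averaging with weights $\pi(v)$, and using \eqref{eq:spectral} and the Cauchy--Schwarz inequality, we get
\[
\mu\geq h(\delta)+b'(\delta)\langle x-\delta,y-\delta\rangle_\pi-K\|y-\delta\|_\pi^2
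\geq h(\delta)-K(\delta\lambda+\lambda^2)(1-\delta^2).
\]
As $C_0\lambda^2\leq\delta\leq1$, both $\delta\lambda$ and $\lambda^2$ are at most $\delta/\sqrt{C_0}=c\delta/(4K)$.
Also $1-\delta^2\leq2(1-\delta)$.
Hence $\mu\geq h(\delta)-c\,\delta(1-\delta)$, and \eqref{eq:logistic} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
By independence, $\Var[\delta']=\sum_v\pi(v)^2(1-m_v^2)$.

(a) The sum is at most $\sigma^2\leq\sigma\mu$.
Since $\pi(v)\leq\sigma$ and $\sum_v\pi(v)m_v^2\geq\mu^2$, it is also at most $\sigma(1-\mu^2)\leq2\sigma(1-\mu)$.
Average these two bounds with weights $1-\mu$ and $\mu$.

(b) Let $2\beta=1-|b(0)|=1-|1-2f(1/2)|$, which is positive by Definition~\ref{def:qm}(2).
From \eqref{eq:mv} and $a(0)=0$ we get $1-m_v^2\geq1-|m_v|\geq2\beta-2K|y_v|$.
Finally, by Cauchy--Schwarz and \eqref{eq:spectral},
\[
\sum_v\pi(v)^2|y_v|\leq\sigma\sqrt{\|\pi\|_\infty\|y\|_\pi^2}\leq\sigma\sqrt{\|\pi\|_\infty(\delta^2+\lambda^2)}.\qedhere
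\]
\end{proof}

\section{Proof of Theorem~\ref{thm:tail}}
We have $0\leq\psi\leq1/\sigma\leq n$ on $[-1,1]$.
If $A\notin\{\emptyset,V\}$, then $1-|\delta(A)|\geq1/|E|\geq n^{-2}$, and so
\begin{equation}\label{eq:floor}
\psi(\delta(A))\geq1-\max\{|\delta(A)|,s\}\geq n^{-2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tail}(i)]
Let $\Phi$ be the standard normal distribution function, and set
\[
M=C_0L,\qquad s=M\sigma,\qquad
p=\frac{1-\Phi(2M/\sqrt\beta)}{2},\qquad
\eta=\min\Bigl\{\frac{\beta^2}{4K^2M},\frac{p\sqrt\beta}{2}\Bigr\}.
\]
Then $s\geq C_0\max\{\lambda^2,\sigma\}$.
From $\sigma^2\leq\|\pi\|_\infty\leq\eta\sigma$ we get $s\leq M\eta\leq1/2$, so $s$ is as required in \eqref{eq:psi}.

Suppose $|\delta|<s$.
Then $\delta^2+\lambda^2\leq s/2+s/2=M\sigma$, and Lemma~\ref{lem:var}(b) gives
\[
\Var[\delta']\geq\bigl(2\beta-2K\sqrt{\eta M}\bigr)\sigma^2\geq\beta\sigma^2 .
\]
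Exchanging the opinions if necessary, assume $\mu\geq0$.
Each summand $\pi(v)X_v$ is within $2\eta\sigma$ of its mean.
By the Berry--Esseen inequality (Lemma~\ref{lem:BE}),
\[
\Pr[\delta'>2s]\geq\Pr[\delta'-\mu>2M\sigma]\geq1-\Phi\Bigl(\frac{2M}{\sqrt\beta}\Bigr)-\frac{2\eta}{\sqrt\beta}\geq p .
\]
Now $\psi(\delta)=1/s-1$ is the maximum of $\psi$, and $\psi(\delta')\leq\psi(\delta)/2$ when $\delta'>2s$.
Hence $\E[\psi(\delta')]\leq(1-p/2)\psi(\delta)$.

Together with Lemma~\ref{lem:key}, this shows that $\E[\psi(\delta')]\leq e^{-\kappa}\psi(\delta)$ for every configuration, where $\kappa=\min\{c/4,p/2\}$.
By \eqref{eq:floor} and Markov's inequality,
\[
\Pr[T_{\cons}(A_0)>t]\leq n^2\E[\psi(\delta_t)]\leq n^3e^{-\kappa t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}(ii)]
Set $s=C_0\max\{\lambda^2,\sigma\sqrt{\log n}\}$, $C=2C_0$ and $\kappa=c/4$.
By symmetry we may assume $\delta_0\geq2s$.
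In particular $s\leq1/2$, so $s$ is as required in \eqref{eq:psi}.

The map $z\mapsto z+cz(1-z)$ is increasing on $[0,1]$.
So whenever $\delta\geq s$, Lemma~\ref{lem:mean} gives
\[
\mu\geq s+cs(1-s)\geq s+cs/2\geq s+8\sigma\sqrt{\log n},
\]
and then $\Pr[\delta'<s]\leq n^{-2}$ by Hoeffding's inequality (Lemma~\ref{lem:H}).
Thus $\tau=\inf\{j:\delta_j<s\}$ satisfies $\Pr[\tau\leq t]\leq tn^{-2}$.

Let $Z_t=\psi(\delta_t)\mathbf{1}_{\tau>t}$.
By Lemma~\ref{lem:key}, $\E[Z_{t+1}]\leq\E[\psi(\delta_{t+1})\mathbf{1}_{\tau>t}]\leq e^{-\kappa}\E[Z_t]$.
By \eqref{eq:floor} and Markov's inequality,
\[
\Pr[T_{\cons}(A_0)>t]\leq n^2\E[Z_t]+\Pr[\tau\leq t]\leq n^3e^{-\kappa t}+tn^{-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}
By symmetry, assume $\delta\geq s$.
Lemma~\ref{lem:mean} applies, so $\mu\geq\delta\geq s\geq\sigma$.
We claim that, for all real $z$,
\[
\psi(z)\leq q(z):=\frac{1-\mu}{\mu}-\frac{z-\mu}{\mu^2}+\frac{(z-\mu)^2}{s\mu^2}.
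\]
For $z\geq s$ this follows from the identity $\frac1z=\frac1\mu-\frac{z-\mu}{\mu^2}+\frac{(z-\mu)^2}{z\mu^2}$.
For $z<s$ we have $\psi(z)\leq\psi(s)=q(s)\leq q(z)$, because $q$ is decreasing on $(-\infty,\mu]$.

Put $z=\delta'$ and take expectations.
By Lemma~\ref{lem:var}(a) and $\sigma/s\leq1/C_0\leq c/16$,
\[
\E[\psi(\delta')]\leq\frac{1-\mu}{\mu}+\frac{\Var[\delta']}{s\mu^2}
\leq\Bigl(1+\frac{3\sigma}{s}\Bigr)\frac{1-\mu}{\mu}
\leq\Bigl(1+\frac c2\Bigr)\frac{1-\mu}{\mu}.
\]
By Lemma~\ref{lem:mean} and $(1+c)(1-c\delta)\leq1+c-c\delta$,
\[
\frac{1-\mu}{\mu}\leq\frac{(1-\delta)(1-c\delta)}{\delta(1+c-c\delta)}\leq\frac{\psi(\delta)}{1+c}.
\]
The lemma follows, since $\frac{1+c/2}{1+c}\leq1-\frac c4$ for $0<c\leq1$.\qed

\section{Conclusion}
Both parts of the main theorem of~\cite{SS20} follow from the contraction of one potential, which covers symmetry breaking, growth of the bias and absorption together.
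The assumption $\lambda^2=O(\|\pi\|_2)$ in the worst-case bound lets the noise of one round carry the bias out of the region $|\delta|=O(\lambda^2)$, where Lemma~\ref{lem:mean} gives no drift.
On regular graphs it reads $\lambda=O(n^{-1/4})$.
Whether weaker expansion suffices there, a question raised in~\cite{SS20}, is not settled by our argument.

\begin{thebibliography}{99}
\small
\bibitem{AAE08}
D.~Angluin, J.~Aspnes, and D.~Eisenstat.
A simple population protocol for fast robust approximate majority.
\emph{Distributed Computing}, 21(2):87--102, 2008.

\bibitem{BP26}
J.~Becker and K.~Panagiotou.
Limit laws for consensus protocols on the complete graph.
arXiv:2605.19131, 2026.

\bibitem{CGGNPS18}
A.~Clementi, M.~Ghaffari, L.~Gual\`a, E.~Natale, F.~Pasquale, and G.~Scornavacca.
A tight analysis of the parallel undecided-state dynamics with two colors.
In \emph{MFCS}, 2018. arXiv:1707.05135.

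\bibitem{CER14}
C.~Cooper, R.~Els\"asser, and T.~Radzik.
The power of two choices in distributed voting.
In \emph{ICALP}, 2014.

\bibitem{CERRS15}
C.~Cooper, R.~Els\"asser, T.~Radzik, N.~Rivera, and T.~Shiraga.
Fast consensus for voting on general expander graphs.
In \emph{DISC}, 2015.

\bibitem{CRRS17}
C.~Cooper, T.~Radzik, N.~Rivera, and T.~Shiraga.
Fast plurality consensus in regular expanders.
In \emph{DISC}, 2017. arXiv:1605.08403.

\bibitem{DGMSS11}
B.~Doerr, L.~A. Goldberg, L.~Minder, T.~Sauerwald, and C.~Scheideler.
Stabilizing consensus with the power of two choices.
In \emph{SPAA}, 2011.

\bibitem{DJW12}
B.~Doerr, D.~Johannsen, and C.~Winzen.
Multiplicative drift analysis.
\emph{Algorithmica}, 64(4):673--697, 2012.

\bibitem{GL18}
M.~Ghaffari and J.~Lengler.
Nearly-tight analysis for 2-choice and 3-majority consensus dynamics.
In \emph{PODC}, 2018.

\bibitem{Hoeffding63}
W.~Hoeffding.
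Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{SY18}
G.~Schoenebeck and F.-Y. Yu.
Consensus of interacting particle systems on Erd\H{o}s--R\'enyi graphs.
In \emph{SODA}, 2018.

\bibitem{Shevtsova10}
I.~G. Shevtsova.
An improvement of convergence rate estimates in the Lyapunov theorem.
\emph{Doklady Mathematics}, 82(3):862--864, 2010.

\bibitem{SS20}
N.~Shimizu and T.~Shiraga.
Quasi-majority functional voting on expander graphs.
In \emph{ICALP}, 2020. Numbering follows arXiv:2002.07411.

\bibitem{SS25}
N.~Shimizu and T.~Shiraga.
3-Majority and 2-Choices with many opinions.
arXiv:2503.02426, 2025.
\end{thebibliography}

\appendix
\section{Tools}\label{app:tools}
Let $Y=Y_1+\dots+Y_n$ be a sum of independent real random variables.

\begin{lemma}[Hoeffding's inequality~\cite{Hoeffding63}]\label{lem:H}
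If $|Y_i|\leq w_i$ for all $i$, then for every $u>0$,
\[
\Pr\bigl[Y\leq\E[Y]-u\bigr]\leq\exp\Bigl(-\frac{u^2}{2\sum_iw_i^2}\Bigr).
\]
\end{lemma}

\begin{lemma}[Berry--Esseen inequality; see~\cite{Shevtsova10}]\label{lem:BE}
If $\Var[Y]>0$ and $|Y_i-\E[Y_i]|\leq B$ for all $i$, then for every real $u$,
\[
\left|\Pr\bigl[Y-\E[Y]\leq u\bigr]-\Phi\Bigl(\frac{u}{\sqrt{\Var[Y]}}\Bigr)\right|
\leq\frac{\sum_i\E\bigl[|Y_i-\E[Y_i]|^3\bigr]}{\Var[Y]^{3/2}}
\leq\frac{B}{\sqrt{\Var[Y]}}.
\]
\end{lemma}

\end{document}
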